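# A sharp integral test for the $\ell^p$-independence of the spectrum of discrete Schrödinger operators and Hodge Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartmann and Keller proved that the $\ell^p$-spectrum of a positive magnetic Schrödinger operator on a graph, and hence of the Hodge Laplacian of a weighted simplicial complex, is independent of $p$ under three hypotheses: form bounded potential (curvature), finite jump size, and uniform subexponential volume growth. We remove the first hypothesis. We replace the other two by a single integral test linking the length of the jumps to the volume growth, and we prove that this test is sharp. We also show that a volume bound at a single radius makes the heat semigroup holomorphic of angle $\pi/2$ on $\ell^p$ for all $1\le p<\infty$.

## 1. Introduction

### Setting

Let $X$ be countable and $m:X\to(0,\infty)$. Write $\ell^p=\ell^p(X,m)$, $\langle f,g\rangle=\sum_X mf\bar g$, and $C_c$ for the finitely supported functions. The conjugate exponent of $p$ is $p'$.

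Let $b:X\times X\to[0,\infty)$ be symmetric, with zero diagonal and $\sum_yb(x,y)<\infty$. Let $o(x,y)=\overline{o(y,x)}$ have modulus one, and let $c:X\to\mathbb R$. Put
$$\mathcal Hf(x)=\frac1{m(x)}\sum_y b(x,y)\big(f(x)-o(x,y)f(y)\big)+\frac{c(x)}{m(x)}f(x),$$
and $Q(f,g)=\langle\mathcal Hf,g\rangle$ for $f,g\in C_c$. **Throughout, we assume $Q(f):=Q(f,f)\ge0$.** The up, down and Hodge Laplacians of weighted simplicial complexes are of this form (Section 6).

If $Q$ is closable, $H=H_2$ denotes the self-adjoint operator of its closure. If $e^{-tH}$ extends consistently to a $C_0$-semigroup $S_p(t)$ on $\ell^p$, its generator is $-H_p$. We put $H_\infty=H_1^*$ and $S_\infty(t)=S_1(t)^*$ for $t\ge0$.

Fix an *intrinsic metric*, that is, a pseudo-metric $d:X\times X\to[0,\infty]$ with
$$\sum_y b(x,y)d(x,y)^2\le m(x)\qquad(x\in X).$$
Its *jump size* is $\sup\{d(x,y):b(x,y)>0\}$. With $B_r(x)$ the closed ball, let
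$$V(r)=\sup_x \frac{m(B_r(x))}{m(x)}\in[1,\infty].$$

### Previous results

Independence of the $L^p$-spectrum was proved by Hempel and Voigt [HV] for Schrödinger operators on $\mathbb R^n$, by Sturm [St] on manifolds, and by Charalambous [Ch] for differential forms. On graphs, Bauer, Hua and Keller [BHK, Theorem 2.1] proved it for $o\equiv1$ and $c\ge0$, assuming conditions 2 and 3 below.

The best result I know in the present setting is due to Bartmann and Keller [BK1, Theorems 4.4 and 5.5]. It states that $\sigma(H_p)=\sigma(H_2)$ for $1\le p\le\infty$ provided that:

1. $c$ is *form bounded*: $\sum_X c_-|f|^2\le C\,(Q(f)+\|f\|_2^2)$ on $C_c$;
2. the jump size is finite;
3. $\log V(r)=o(r)$.

For finite jump size and $V(r)\le Ce^{\nu r}$, they also extend the semigroup to all $\ell^p$ and prove analyticity for $1<p<\infty$ [BK1, Theorem 3.6 and Proposition 3.10].

Abstract results deriving analyticity and spectral independence from weighted norm estimates are in [Vo, KV]. For bounded operators of infinite range there are related Wiener-type lemmas. They treat polynomial weights with polynomial growth [Ba], and weights $e^{Cr^\alpha}$ on groups of growth at most $e^{r^{\alpha_0}}$ with $\alpha_0<\alpha$ [SS].

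### New results

**Theorem 1.** *Suppose $V(r_0)<\infty$ for one $r_0>0$. Then $Q$ is closable, and $e^{-tH}$ extends consistently to a holomorphic $C_0$-semigroup of angle $\pi/2$ on $\ell^p$ for $1\le p<\infty$. For every $1\le p\le\infty$ and $f\in\ell^p$, the function $u_t=S_p(t)f$ solves $\partial_tu_t=-\mathcal Hu_t$ pointwise for $t>0$, and $u_t\to f$ pointwise as $t\downarrow0$.*

Call $\phi:[0,\infty)\to[0,\infty)$ a *gauge* if it is concave and nondecreasing, and $\phi(t)\le Ct$ for some $C$. Equivalently,
$$\phi(t)=at+\int_{(0,\infty)}\min(t,r)\,\mu(dr),\tag{1}$$
where $a\ge0$ and $\mu=-\phi''$ is a finite positive measure. We measure the jumps by the moment condition
$$\sup_x\frac1{m(x)}\sum_{y:\,d(x,y)>1}b(x,y)\,e^{\phi(d(x,y))}<\infty.\tag{M}$$
For nondecreasing $v:(0,\infty)\to[0,\infty]$ define, with $0\cdot\infty=0$,
$$I(\phi,v)=\int_{(0,\infty)}\frac{r}{1+v(r)}\,\mu(dr)+a\,\limsup_{r\to\infty}\frac r{1+v(r)}.$$

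**Theorem 2 (main theorem).** *If (M) holds for a gauge $\phi$ with $I(\phi,\log V)=\infty$, then*
$$\sigma(H_p)=\sigma(H_2)\qquad\text{for all }1\le p\le\infty.$$

The hypothesis forces $V(r)<\infty$ for all $r$, so $H_p$ exists by Theorem 1. Nothing is assumed about $c$ beyond $Q\ge0$.

**Theorem 3 (sharpness).** *Let $\phi$ be a gauge with $\liminf_{t\to\infty}\phi(t)/\log t>0$. Let $v$ be a concave increasing bijection of $[0,\infty)$ with $I(\phi,v)<\infty$. Then there is a connected graph of degree at most $4$, with $m\equiv1$, $b\le1$, $o\equiv1$ and $c\equiv0$, and an intrinsic path metric satisfying (M) and $V\le96e^{v}$, such that $\sigma(H_p)$ contains an open disc for every $p\in[1,\infty]\setminus\{2\}$.*

The lower bound on $\phi$ is natural, because every intrinsic metric satisfies (M) with $\phi(t)=2\log(1+t)$. Applying Theorem 2 to the gauges $\varepsilon t$, $2\log(1+t)$ and $\varepsilon((1+t)^\alpha-1)$ gives the following.

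**Corollary 4.** *The spectrum is independent of $p\in[1,\infty]$ in each of these cases.*

**(a)** *$\liminf_{r\to\infty}r^{-1}\log V(r)=0$, and the jump size is finite or, more generally, (M) holds with $\phi(t)=\varepsilon t$ for some $\varepsilon>0$.*

**(b)** *The intrinsic metric is arbitrary, and*
$$\int_1^\infty\frac{dr}{r\,(1+\log V(r))}=\infty.$$

**(c)** *(M) holds with weight $e^{\varepsilon d^\alpha}$ for some $\varepsilon>0$ and $0<\alpha<1$, and*
$$\int_1^\infty\frac{r^{\alpha-1}\,dr}{1+\log V(r)}=\infty.$$

Part (a) contains the theorem of Bartmann and Keller with hypothesis 1 deleted. Part (c) allows $\log V(r)=O(r^\alpha\log r)$.

With no assumption on the jumps, part (b) covers $V(r)=O(r^{C\log\log r})$. Theorem 3 gives counterexamples with $V(r)=O(r^{(\log\log r)^{1+\varepsilon}})$ for every $\varepsilon>0$. So finite jump size cannot simply be dropped from [BHK] or [BK1].

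The improvement concerns general weights. For unweighted complexes of subexponential growth the Hodge Laplacian is bounded, and [BK1, Theorem 1.2] already needs no curvature hypothesis.

## 2. A spectral radius estimate

For a bounded operator $T$ on $\ell^2$, write $T(x,y)=(T1_y)(x)$. We consider only matrices that vanish where $d=\infty$, and omit such pairs from sums. For a gauge $\phi$, put
$$N_\phi(T)=\sup_y\frac1{m(y)}\sum_xm(x)\,|T(x,y)|\,e^{\phi(d(x,y))}.$$
Gauges are subadditive, so $N_\phi(ST)\le N_\phi(S)N_\phi(T)$. The operators for which
$$\|T\|_{\mathcal A_\phi}:=\max\{N_\phi(T),\|T\|_{2\to2}\}$$
is finite form a unital Banach algebra $\mathcal A_\phi$. Note that $N_0(T)=\|T\|_{1\to1}$.

Comparing spectral radii by splitting a kernel into near and far parts goes back to Hulanicki [Hu]; see also [Ba]. Here we do this at all scales, using up one piece of the measure $\mu$ at each scale.

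**Proposition 5.** *If $I(\phi,\log V)=\infty$, then $\lim_nN_0(T^n)^{1/n}\le\|T\|_{2\to2}$ for all $T\in\mathcal A_\phi$.*

*Proof.* Suppose not. After scaling $T$ and replacing it by a power, we may assume that $\|T\|_{2\to2}\le1$ and that the limit is at least $2e$. By submultiplicativity, $N_0(T^n)\ge2e^n$ for all $n\ge1$.

We claim that for all gauges $\xi,\chi$,
$$N_\xi(T^n)\le2e^{-\chi(R)}N_{\xi+\chi}(T^n)\qquad\text{whenever }\log V(R)\le2n.\tag{2}$$
Split the matrix of $T^n$ as $E+F$, with $E$ supported on $\{d\le R\}$ and $F$ on $\{d>R\}$. By Cauchy–Schwarz,
$$N_0(E)\le\sup_y\frac{m(B_R(y))^{1/2}\,\|T^n1_y\|_2}{m(y)}\le V(R)^{1/2}\le\tfrac12N_0(T^n).$$
Hence $N_0(E)\le N_0(F)$, and so
$$N_\xi(E)\le e^{\xi(R)}N_0(E)\le e^{\xi(R)}N_0(F)\le N_\xi(F).$$
Therefore $N_\xi(T^n)\le2N_\xi(F)\le2e^{-\chi(R)}N_{\xi+\chi}(T^n)$, which is (2).

*Case 1: the second term of $I$ is infinite.* Then $a>0$, and there are $R_j\to\infty$ with $n_j:=\lceil1+\log V(R_j)\rceil=o(R_j)$. By (2) with $\xi=0$ and $\chi=\phi$,
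$$1\le N_0(T^{n_j})\le2e^{-aR_j}N_\phi(T)^{n_j}\to0,$$
a contradiction.

*Case 2: the integral in $I$ is infinite.* The possibly empty intervals
$$J_k=\{r>0:2^{k-1}\le1+\log V(r)<2^k\},\qquad k\ge1,$$
partition $(0,\infty)$. Put
$$\chi_k(t)=\int_{J_k}\min(t,r)\,\mu(dr),\qquad g_k=\int_{J_k}r\,\mu(dr),\qquad\phi_k=\phi-\sum_{i=1}^k\chi_i.$$
By (1), $\chi_k$ and $\phi_k$ are gauges.

Apply (2) with $n=2^k$, $\xi=\phi_k$, $\chi=\chi_k$ and $R\in J_k$. By monotone convergence, $\sup_{R\in J_k}\chi_k(R)=g_k$. Thus
$$N_{\phi_k}(T^{2^k})\le2e^{-g_k}N_{\phi_{k-1}}(T^{2^k})\le2e^{-g_k}N_{\phi_{k-1}}(T^{2^{k-1}})^2.$$
This also holds, trivially, if $J_k$ is empty. The nonnegative numbers $u_k=2^{-k}\log N_{\phi_k}(T^{2^k})$ therefore satisfy
$$u_k\le u_{k-1}+2^{-k}(\log2-g_k).$$
Summing gives $\sum_k2^{-k}g_k\le u_0+\log2<\infty$. But the integral in $I$ is at most $\sum_k2^{1-k}g_k$, a contradiction. ∎

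## 3. Resolvent bounds from positivity

In this section we assume only that $V(r_0)<\infty$. Put $s=r_0/2$ and $K=V(2s)$.

### Removing the long edges

Define
$$Wf(x)=s^{-2}f(x)+\frac1{m(x)}\sum_{y:\,d(x,y)>s}b(x,y)o(x,y)f(y).$$
Since $d$ is intrinsic, $\sum_{y:\,d(x,y)>s}b(x,y)\le s^{-2}m(x)$. By the Schur test, $W$ is bounded on every $\ell^p$, and it is self-adjoint and nonnegative on $\ell^2$. If (M) holds, then $W\in\mathcal A_\phi$: edges with $s<d\le1$ contribute at most $s^{-2}e^{\phi(1)}$ to $N_\phi(W)$, and (M) controls the longer ones.

The form $q(f,g)=Q(f,g)+\langle Wf,g\rangle$ is nonnegative on $C_c$, and
$$q(f,g)=\sum_{x,y}h(x,y)f(y)\overline{g(x)},\qquad |h(x,y)|=b(x,y)1_{\{d(x,y)\le s\}}\quad(x\ne y).$$
Each $y\in B_s(x)$ has $m(y)\ge m(x)/K$, so $\#B_s(x)\le K^2$. Hence $\mathcal H+W$ is a nonnegative symmetric operator mapping $C_c$ into $C_c$. Let $A$ be its Friedrichs extension, and denote the closure of $q$ again by $q$.

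Since $W$ is bounded, $Q$ is closable and $H=A-W$. Moreover, $C_c\subset D(H)$ and
$$Hf=\mathcal Hf\in\ell^1\cap\ell^\infty\qquad(f\in C_c).\tag{3}$$

### The twisted form

Call $\psi:X\to\mathbb R$ *$\kappa$-regular* if $|\psi(x)-\psi(y)|\le\kappa d(x,y)$ whenever $d(x,y)\le s$. Call it *regular* if this holds for some $\kappa$.

The next lemma replaces form boundedness. It applies the classical inequality $|g'|^2\le2g\sup|g''|$, valid for $g\ge0$, to $g(t)=q(e^{-it\psi}f)$.

**Lemma 6.** *Let $\psi$ be bounded and $\kappa$-regular. Then multiplication by $e^{\pm\psi}$ is bounded on $D(q)$. For $f\in D(q)$ with $\|f\|_2=1$,*
$$\big|q(e^{-\psi}f,e^\psi f)-q(f)\big|\le\kappa\sqrt{2q(f)}+\tfrac12\kappa^2e^{\kappa s}.\tag{4}$$

*Proof.* First let $f\in C_c$ with $\|f\|_2=1$, and consider the entire function
$$F(\zeta)=\sum_{x,y}h(x,y)\,e^{\zeta(\psi(x)-\psi(y))}f(y)\overline{f(x)}.$$
Using $2|f(x)f(y)|\le|f(x)|^2+|f(y)|^2$ and the intrinsic property of $d$, we get
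$$|F''(\zeta)|\le\kappa^2e^{\kappa s|\operatorname{Re}\zeta|}.$$
For real $t$ we have $F(it)=q(e^{-it\psi}f)\ge0$. So $iF'(0)$ is real, and Taylor's formula gives
$$0\le F(it)\le q(f)+t\,iF'(0)+\tfrac12\kappa^2t^2\qquad(t\in\mathbb R).\tag{5}$$
The quadratic on the right is nonnegative, so $|F'(0)|^2\le2\kappa^2q(f)$. Since $F(1)=q(e^{-\psi}f,e^\psi f)$, Taylor's formula on $[0,1]$ proves (4) on $C_c$.

Adding (5) for $t=\pm1$ gives
$$q(e^{i\psi}f)+q(e^{-i\psi}f)\le2q(f)+\kappa^2.$$
Thus, for every bounded regular $\vartheta$, multiplication by $\cos\vartheta$ is bounded in the form norm on $C_c$, and hence on $D(q)$. Every bounded regular function $\chi$ equals $C\cos\vartheta$, where $C>\|\chi\|_\infty$ and $\vartheta=\arccos(\chi/C)$ is bounded and regular. This applies to $\chi=e^{\pm\psi}$. Now (4) extends to $D(q)$ by density. ∎

### The resolvent

For $0<\theta<\pi/2$ let $\Lambda_\theta=\{re^{i\tau}:r\ge0,\ |\tau|\le\theta\}$. We use exponential weights in the manner of Combes–Thomas and Davies.

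**Proposition 7.** *Let $\phi$ be a gauge satisfying (M), and let $0<\theta<\pi/2$. There is $\omega>0$ such that for all $z\notin\Lambda_\theta-\omega$,*
$$\|(H-z)^{-1}\|_{\mathcal A_\phi}\le\frac{2\sqrt{2K}}{\operatorname{dist}(z,\Lambda_\theta-\omega)}.$$

*Proof.* **Step 1: a metric of at most exponential growth.** Let $\varrho(x,y)$ be the infimum of $\sum_id(x_{i-1},x_i)$ over finite chains from $y$ to $x$ whose steps satisfy $d(x_{i-1},x_i)\le s$, with $\inf\emptyset=\infty$. Then $\varrho\ge d$, with equality where $d\le s$.

Fix $y$ and put $U_n=\{x:\varrho(x,y)<ns\}$. We claim
$$m(U_n)\le K^nm(y)\qquad(n\ge1).\tag{6}$$
This is clear for $n=1$. Given $x\in U_{n+1}\setminus U_n$, take a chain from $y$ to $x$ of length less than $(n+1)s$. Let $x'$ be its last point with accumulated length less than $ns$. That length is at least $(n-1)s$, so $d(x',x)\le2s$. Therefore $U_{n+1}\subset\bigcup_{x'\in U_n}B_{2s}(x')$, which gives $m(U_{n+1})\le K\,m(U_n)$ and proves (6).

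**Step 2: the resolvent of $A$.** Choose $\beta\ge0$ with $\phi(t)\le\beta t$, and define $\kappa>\beta$ by $e^{2(\kappa-\beta)s}=2K$. By (6),
$$\sum_xm(x)e^{-2(\kappa-\beta)\varrho(x,y)}\le\sum_{n\ge0}K^{n+1}(2K)^{-n}m(y)=2K\,m(y).\tag{7}$$
Choose $\omega_0>0$ such that
$$\kappa\sqrt{2t}+\tfrac12\kappa^2e^{\kappa s}\le(t+\omega_0)\sin\theta\qquad(t\ge0).$$
By Lemma 6, $q(e^{-\psi}f,e^\psi f)\in\Lambda_\theta-\omega_0$ for all $f\in D(q)$ with $\|f\|_2=1$ and all bounded $\kappa$-regular $\psi$.

Suppose $\eta:=\operatorname{dist}(z,\Lambda_\theta-\omega_0)>0$. Then $\|(A-z)^{-1}\|_{2\to2}\le1/\eta$. For $N>0$ put
$$u=(A-z)^{-1}1_y,\qquad\psi=\kappa\min(\varrho(\cdot,y),N),\qquad f=e^\psi u.$$
The function $\psi$ is bounded and $\kappa$-regular, and $\psi(y)=0$. Testing $(A-z)u=1_y$ against $e^{2\psi}u\in D(q)$ gives
$$q(e^{-\psi}f,e^\psi f)-z\|f\|_2^2=\langle1_y,f\rangle.$$
Hence $\|f\|_2\le m(y)^{1/2}/\eta$. Letting $N\to\infty$ shows that $u$ vanishes where $\varrho(\cdot,y)=\infty$, and that
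$$\|e^{\kappa\varrho(\cdot,y)}u\|_2\le m(y)^{1/2}/\eta.$$
Since $\phi(d)\le\beta\varrho$ on the support of $u$, Cauchy–Schwarz and (7) yield
$$\|(A-z)^{-1}\|_{\mathcal A_\phi}\le\sqrt{2K}/\eta.$$

**Step 3: restoring the long edges.** Put $\eta_0=2\sqrt{2K}\,\|W\|_{\mathcal A_\phi}$ and $\omega=\omega_0+\eta_0/\sin\theta$. If $z\notin\Lambda_\theta-\omega$, then $\eta\ge\eta_0$. The series
$$(H-z)^{-1}=(A-z)^{-1}\sum_{n\ge0}\big(W(A-z)^{-1}\big)^n$$
then converges in $\mathcal A_\phi$, with norm at most $2\sqrt{2K}/\eta$. Finally, $\eta\ge\operatorname{dist}(z,\Lambda_\theta-\omega)$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Closability was shown in Section 3. Condition (M) always holds for $\phi=0$, so Proposition 7 applies in $\mathcal A_0$.

Let $0<\theta<\pi/4$, $t\ne0$ and $|\arg t|\le\pi/2-2\theta$. We have
$$e^{-tH}=\frac1{2\pi i}\int_\Gamma e^{-tz}(z-H)^{-1}\,dz,$$
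where $\Gamma$ is the positively oriented boundary of $\Lambda_\theta-\omega-|t|^{-1}$. At $z=-\omega-|t|^{-1}+re^{\pm i\theta}$,
$$\|(z-H)^{-1}\|_{\mathcal A_0}\le\frac{2\sqrt{2K}\,|t|}{\sin\theta},\qquad|e^{-tz}|\le e^{\omega|t|+1-r|t|\sin\theta}.$$
Thus $\|e^{-tH}\|_{1\to1}\le C_\theta e^{\omega|t|}$. Keeping the contour fixed locally in $t$ shows that $t\mapsto e^{-tH}\in\mathcal A_0$ is holomorphic on $\operatorname{Re}t>0$.

Since $(e^{-tH})^*=e^{-\bar tH}$, duality gives the same bound and holomorphy on $\ell^\infty$. Riesz–Thorin interpolation then gives them on every $\ell^p$. We obtain consistent semigroups $S_p(t)$.

For $g\in C_c$, (3) gives
$$S_p(t)g-g=-\int_0^tS_p(\tau)\mathcal Hg\,d\tau\qquad(1\le p\le\infty).\tag{8}$$
So $\|S_p(t)g-g\|_p=O(|t|)$ as $t\to0$ in each of the above sectors. For $p<\infty$, strong continuity follows by density of $C_c$. As $\theta$ is arbitrary, the angle is $\pi/2$.

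Finally, let $f\in\ell^p$ with $1\le p\le\infty$. For $t\ge0$ we have $m(x)u_t(x)=\langle f,S_{p'}(t)1_x\rangle$. By (8) in $\ell^{p'}$, this is continuous at $t=0$, and its derivative for $t>0$ is
$$-\langle u_t,\mathcal H1_x\rangle=-m(x)\mathcal Hu_t(x).$$
The sum converges absolutely by (3). ∎

**Proof of Theorem 2.** Take $\lambda>0$ large. By Proposition 7, $G=(H+\lambda)^{-1}\in\mathcal A_\phi$. By the Laplace transform and duality, the operators $G_p=(H_p+\lambda)^{-1}$ are consistent, and $G_p^*=G_{p'}$ for $p<\infty$.

Let $P$ be a polynomial, and let $\bar P$ have the conjugate coefficients. Duality and interpolation give
$$\|P(G_p)^n\|_{p\to p}\le\max\{N_0(P(G)^n),\,N_0(\bar P(G)^n)\}.$$
Since $G$ is self-adjoint, Proposition 5 and the spectral mapping theorem imply
$$\max_{\sigma(G_p)}|P|\le\max_{\sigma(G)}|P|.\tag{9}$$

Let $\zeta\notin\sigma(G)$. By the Weierstrass theorem, $(t-\zeta)^{-1}$ is a uniform limit of polynomials on the compact set $\sigma(G)\subset\mathbb R$. So there is a polynomial $P_0$ such that $P(t)=1-(t-\zeta)P_0(t)$ satisfies $|P|<1$ on $\sigma(G)$. As $P(\zeta)=1$, (9) shows $\zeta\notin\sigma(G_p)$. Hence $\sigma(G_p)\subset\sigma(G)\subset\mathbb R$.

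Conversely, for a real polynomial $P$, interpolation and duality give
$$\|P(G)^n\|_{2\to2}\le\|P(G_p)^n\|_{p\to p}^{1/2}\,\|P(G_{p'})^n\|_{p'\to p'}^{1/2}=\|P(G_p)^n\|_{p\to p}.$$
So the reverse of (9) holds for real $P$. The same approximation argument, with real $\zeta\notin\sigma(G_p)$, gives $\sigma(G)\subset\sigma(G_p)$.

The theorem follows because $\sigma(H_p)=\{\zeta^{-1}-\lambda:\zeta\in\sigma(G_p)\setminus\{0\}\}$. ∎

## 5. Proof of Theorem 3

We stretch the edges of a binary tree until its volume growth is at most a constant times $e^v$. The long edges must then have small weights. Convergence of $I(\phi,v)$ ensures that the geometric mean of the weights along a ray stays positive.

The dyadic arrangement of the weights is borrowed from Kakutani's weighted shift. Using each weight twice in succession is borrowed from the dimer model [DWP].

**Step 1: lengths and weights.** For $k\ge0$ define $R_k$ by $v(R_k)=2^{k+3}$, and put $\lambda_k=R_{k+1}-2R_k$. Concavity gives $v(2R_k)\le v(R_{k+1})$, so $\lambda_k\ge0$. Telescoping gives
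$$\sum_{k<n}2^{-k-1}\lambda_k=2^{-n}R_n-R_0.\tag{10}$$
If $R_n\le r<R_{n+1}$, then $1+v(r)\le17\cdot2^n$, and so
$$\sum_{k\ge0}2^{-k-1}\min(\lambda_k,r)\le2^{-n}R_n+2^{-n}r\le\frac{34\,r}{1+v(r)}.$$
The final bound also holds for $r<R_0$, where the sum is at most $r$ and $v(r)\le8$. Integrate it against $\mu$, and let $r\to\infty$ to treat the linear term of (1). This gives
$$\sum_k2^{-k-1}\phi(\lambda_k)\le34\,I(\phi,v)<\infty.$$

Put
$$L_k=\lambda_k+R_0+1,\qquad\varepsilon_k=L_k^{-2}e^{-\phi(L_k)}\in(0,1].$$
Since $\phi$ is subadditive and $\log t\le C(1+\phi(t))$ for $t\ge1$,
$$\sum_k2^{-k}\log(1/\varepsilon_k)<\infty.\tag{11}$$

Let $k(j)$ be the exponent of $2$ in the integer $j\ge1$. Among any $2^n$ consecutive positive integers, exactly $2^{n-k-1}$ have $k(j)=k$, for each $k<n$. By (10),
$$\sum_{j=i+1}^{i+2^n}L_{k(j)}\ge R_n\qquad(i,n\ge0).\tag{12}$$

**Step 2: the graph.** Let $\mathcal T$ be the rooted tree in which every vertex has two children. For $n\in\{2j-1,2j\}$, give every edge between generations $n-1$ and $n$ the length $L_{k(j)}$ and the weight $w_n=\varepsilon_{k(j)}$. Write $w(x,y)$ for these weights and $D(x)=\sum_yw(x,y)\le3$.

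Let $X=\mathcal T\times\{+,-\}$ and $m\equiv1$. On each of the two copies of $\mathcal T$ put $b=w/5$. Join $(x,+)$ to $(x,-)$ by an edge of length $1$ with $b=(4-D(x))/10$. Let $d$ be the path metric of these lengths.

The graph is connected and has degree at most $4$. At every vertex, $\sum b\,d^2\le\frac35+\frac25$, so $d$ is intrinsic. On tree edges $b\,e^{\phi(d)}\le\frac15$, so (M) holds. The Laplacian $\mathcal H$ is bounded on every $\ell^p$, so $H_p=\mathcal H$.

**Step 3: volume growth.** Given $r>0$, let $n\ge0$ be minimal with $r<R_n$. By (12), a path of $2^{n+1}$ edges in $\mathcal T$ moving away from the root has length at least $R_n$. A geodesic of $\mathcal T$ consists of at most two monotone pieces. So a geodesic of length at most $r$ has fewer than $2^{n+2}$ edges.

The projection $X\to\mathcal T$ does not increase lengths, and a combinatorial ball of radius $N$ in $\mathcal T$ has at most $3\cdot2^N$ vertices. Hence
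$$V(r)\le6\cdot2^{2^{n+2}}.$$
For $n=0$ the right side is $96$. For $n\ge1$ we have $v(r)\ge v(R_{n-1})=2^{n+2}$. In both cases $V(r)\le96e^{v(r)}$.

**Step 4: eigenfunctions.** For $|z|\le1$ define $P_n$ by $P_0=1$, $w_0P_{-1}=0$ and
$$w_{n+1}P_{n+1}+w_nP_{n-1}=zP_n\qquad(n\ge0).$$
Let $u(x)=2^{-n/2}P_n$ on generation $n$. Then $\sum_yw(x,y)u(y)=\sqrt2\,z\,u(x)$. For $f(x,\pm)=\pm u(x)$ we obtain
$$5\,\mathcal Hf(x,+)=D(x)u(x)-\sqrt2\,z\,u(x)+(4-D(x))u(x),$$
and likewise on the other copy. Thus
$$\mathcal Hf=\frac{4-\sqrt2\,z}5\,f.\tag{13}$$

Put $\alpha_j=P_{2j}$ and $\beta_j=w_{2j}P_{2j-1}$. Since $w_{2j-1}=w_{2j}=\varepsilon_{k(j)}$, the recurrence becomes
$$\beta_j=z\alpha_{j-1}-\beta_{j-1},\qquad\alpha_j=z\,\varepsilon_{k(j)}^{-2}\,\beta_j-\alpha_{j-1}.$$
So $M_j=\max(|\alpha_j|,|\beta_j|)$ satisfies $M_0=1$ and
$$M_j\le\big(1+2|z|\varepsilon_{k(j)}^{-2}\big)M_{j-1}.$$
At most $j2^{-k}$ of the integers $1\le i\le j$ have $k(i)=k$. Therefore
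$$\log M_j\le j\,\gamma(z),\qquad\gamma(z):=\sum_k2^{-k}\log\big(1+2|z|\varepsilon_k^{-2}\big).$$
By (11) and dominated convergence, $\gamma(z)\to0$ as $z\to0$.

Also $|P_{2j-1}|\le M_j/\varepsilon_{k(j)}$. By (11) and $2^{k(j)}\le j$, we have $\log(1/\varepsilon_{k(j)})=o(j)$. It follows that
$$\limsup_{n\to\infty}\frac{\log|P_n|}n\le\frac{\gamma(z)}2.$$
Generation $n$ has $2^n$ vertices. So for $2<p\le\infty$ we have $f\in\ell^p$ whenever $\gamma(z)<(1-2/p)\log2$, and this holds for all sufficiently small complex $z$.

By (13), $\sigma(H_p)$ contains a disc centred at $4/5$. The case $1\le p<2$ follows by duality. ∎

**Remark (the exponential moment in Corollary 4(a) is optimal).** Let $\phi$ be a gauge with $\phi(t)=o(t)$ and $\liminf\phi(t)/\log t>0$. Then $a=0$ and $\phi(t)=\int_0^tF$, where $F(r)=\mu([r,\infty))$ is positive, bounded and decreases to $0$.

The function $v(r)=\int_0^r\sqrt F$ is a concave increasing bijection of $[0,\infty)$, with $v(r)=o(r)$ and $v(r)\ge r\sqrt{F(r)}$. Since $\mu(\{F\le t\})\le t$,
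$$I(\phi,v)\le\int F^{-1/2}\,d\mu<\infty.$$
Theorem 3 therefore gives a graph of uniform subexponential growth that satisfies (M) and has $p$-dependent spectrum.

## 6. Hodge Laplacians

Let $(\Sigma,m)$ be a weighted simplicial complex in which the cofaces of each simplex have finite total weight. Let $\delta$ be the coboundary operator and $\partial$ its formal adjoint.

By [BK2] (see [BK1, Section 5.1]), the nonnegative forms of
$$\Delta^+=\partial\delta,\qquad\Delta^-=\delta\partial,\qquad\Delta^H=\partial\delta+\delta\partial$$
on $C_c(\Sigma)$ are forms $Q$ as above, with $X=\Sigma$ and data $(b^\circ,o^\circ,c^\circ)$, $\circ\in\{+,-,H\}$. The function $c^H/m$ is the Forman curvature. Theorems 1 and 2 therefore apply directly.

**Corollary 8.** *Let $\circ\in\{+,-,H\}$, and let $d$ be intrinsic for $b^\circ$. If $V(r_0)<\infty$ for some $r_0>0$, then the heat equation for $\Delta^\circ$ is solvable for all initial data in $\ell^p$, $1\le p\le\infty$. If (M) holds with $I(\phi,\log V)=\infty$, then*
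$$\sigma(\Delta^\circ_p)=\sigma(\Delta^\circ_2)\qquad(1\le p\le\infty).$$
*In particular, this holds under finite jump size and uniform subexponential growth, with no curvature assumption.*

The Laplacians of Theorem 3 are Hodge Laplacians in degree zero, so the test is already sharp in that degree. The following example shows that the deleted curvature hypothesis is a real restriction.

**Example.** Take the chain of triangles $\tau_n=\{x_n,y_n,x_{n+1}\}$, $n\in\mathbb Z$. Let $m=1$ on vertices and edges, and let $m(\tau_n)=M_n\ge2$ be unbounded.

For $\Delta^H$, two edges of $\tau_n$ have $b=M_n-1$. Two edges in different triangles with a common vertex have $b=1$, as do adjacent vertices. All other values of $b$ vanish.

Give $x_n$, $y_n$ and the edges of $\tau_n$ the index $n$. Between two vertices or two edges with indices $n,n'$, put $d=|n-n'|/2$. Put $d=\infty$ for all other pairs of distinct simplices. Each simplex has at most four neighbours of a different index. So $d$ is intrinsic, its jump size is $1/2$, and $V(r)\le3(4r+1)$. Corollary 8 applies.

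On the other hand, the two edges containing $y_n$ have curvature
$$c^H=(2+M_n)-2(M_n-1)-2=2-M_n.$$
For $f=\delta1_{y_n}$ we have $\delta f=0$, and
$$Q(f)=\|\partial f\|_2^2=6,\qquad\|f\|_2^2=2,\qquad\sum c^H_-|f|^2=2(M_n-2).$$
The curvature is therefore not form bounded, and [BK1, Theorem 5.5] does not apply.
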